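\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{tm}{Theorem}[section]
\newtheorem{lemma}[tm]{Lemma}
\newtheorem{prop}[tm]{Proposition}
\newtheorem{cor}[tm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{exmp}{Example}
\newtheorem*{rems}{Remarks}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\one}{\mathbf{1}}

\title{Wigner integrals over convex sets in four-dimensional phase space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The weak Flandrin conjecture asks whether the integral of the Wigner
distribution of a unit vector of $L^2(\R^d)$ over a convex set
$K\subset\R^{2d}$ is bounded independently of $K$. For $d=1$, Bennett,
Guti\'errez, Nakamura and Oliveira obtained the bound
$C_\varepsilon|K|^\varepsilon$, by an argument that does not carry over to
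higher dimensions. We settle this form of the problem for $d=2$, with the
stronger bound $C\log^3(2+|K|)$. The main step is a logarithmic estimate for
the Weyl operator with symbol $e^{ib}$, where $b$ is an arbitrary bounded
convex function on a planar convex set. It follows from the intrinsic
localization of a system of chirps whose positions and sizes are determined
by $b$. We do not decide whether the logarithmic factor can be removed.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{Wigner distribution}
\[
W(f,g)(m,\xi)=(2\pi)^{-d}\int_{\R^d} f(m-t/2)\,\overline{g(m+t/2)}\,
e^{it\cdot\xi}\,dt,\qquad f,g\in L^2(\R^d),
\]
serves in time-frequency analysis and in quantum mechanics as a substitute
for a joint density of position and frequency \cite{Fol}. Since $W(f,f)$
changes sign, its integral over a region can be much larger than
$\|f\|^2$. Flandrin \cite{Fl} conjectured that the integral never exceeds
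$\|f\|^2$ if the region $K$ is convex. This holds for discs, and Lieb and
Ostrover \cite{LO} proved it for Euclidean balls in every dimension.
Delourme, Duyckaerts and Lerner \cite{DDL} showed that it fails for a
square, and asked whether
\begin{equation}\label{weak}
\int_K W(f,f)\le C\|f\|^2
\end{equation}
holds with a constant independent of the planar convex set $K$. Lerner
\cite{Le} discusses this \emph{weak Flandrin conjecture} at length and
proves a bound of order $\sqrt N$ for convex polygons with $N$ sides.

Bennett, Guti\'errez, Nakamura and Oliveira \cite[Section 10]{BGNO} state
\eqref{weak} for convex sets $K\subset\R^d\times\R^d$ and relate it to
weighted Fourier extension inequalities. For $d=1$ they prove it up to an
arbitrarily small power of the volume:
\begin{equation}\label{eps}
\int_K W(f,f)\le C_\varepsilon|K|^\varepsilon\|f\|^2 .
\end{equation}
They also point out the obstacle in higher dimensions. Their argument would
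need Sobolev regularity of every order $s<d/2$ for indicator functions, and
only $s<1/2$ is available. For $d\ge2$ and general convex sets we know of no
published improvement on the factor $|K|^{1/2}$, which follows from the
Cauchy--Schwarz inequality and makes no use of convexity.

Some of our tools have counterparts in the theory of localized frames \cite{Gr}. In his
characterization of $\alpha$-modulation spaces, Fornasier \cite{Fo} works
with atoms described by a \emph{position function} and a \emph{size
function}, for which no group structure is available. He derives the
off-diagonal decay of their Gramian from the monotonicity of the positions,
and passes from band-limited to general atoms by estimating the frequency
tails. Lemma \ref{bessel} below has a similar structure. We borrow his
terminology, but let a convex function select the
positions and sizes. The required monotonicity then follows from convexity
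alone.

In this paper we prove \eqref{eps} for $d=2$. More precisely, we show in
Theorem \ref{main} that, with an absolute constant $C$,
\begin{equation}\label{result}
\Big|\int_K W(f,g)\Big|\le C\log^3(2+|K|)\,\|f\|\,\|g\|
\end{equation}
for all $f,g\in L^2(\R^2)$ and all convex $K\subset\R^4$ of finite volume.
No smoothness or curvature is assumed. This falls short of \eqref{weak} for
$d=2$ by the logarithmic factor.

Integration in one frequency variable reduces \eqref{result} to a bound for
the Weyl operators on $L^2(\R)$ with symbols $\one_Ue^{ib}$, where $U$ and
$b$ are convex (Theorem \ref{phase}). The kernel of such an operator has a
phase that is convex along one diagonal direction and concave along the
other, so that its mixed derivative is nonnegative. Decomposing an
oscillatory kernel according to the size of the mixed derivative is a
familiar idea \cite{PS,CCW}, and symbol-dependent decompositions of phase
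space go back to \cite{BF}. What has to be supplied here is a
decomposition that needs no control of higher derivatives.

Section 2 associates a system of chirps with every such phase and proves
its localization. In Section 3 we decompose the Weyl kernels along this
system and prove the two theorems. We close with some remarks, and with
consequences for log-concave symbols and for convex sets of infinite volume.

\subsection{Notations}
The symbol $\|\cdot\|$ denotes the $L^2$ norm or the operator norm on $L^2$,
and $\hat f(\xi)=\int f(x)e^{-ix\xi}dx$. We write $F\lesssim G$ if
$F\le CG$ with an absolute constant $C$. If $Q$ is an interval or a square,
$rQ$ is its concentric dilate by the factor $r$. A function of
$(x,y)\in\R^2$ is also regarded as a function of
\[
m=\tfrac12(x+y),\qquad t=x-y .
\]
Thus $dx\,dy=dm\,dt$, $\partial_x=\frac12\partial_m+\partial_t$ and
$\partial_y=\frac12\partial_m-\partial_t$. Cartesian products of intervals
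in Section 2 refer to the coordinates $(x,y)$.

The \emph{Weyl operator} of a symbol $a$ is defined by
$\langle a^wf,g\rangle=\int a\,W(f,g)$. Its kernel is
$(2\pi)^{-d}\int a(m,\xi)e^{it\cdot\xi}d\xi$, and its adjoint is
$(\bar a)^w$. We use the following standard facts \cite{Fol}.
\begin{itemize}
\item[(W1)] $\|a^w\|\le\pi^{-d}\|a\|_{L^1}$.
\item[(W2)] $\|(a\circ S)^w\|=\|a^w\|$ for every affine symplectic map $S$.
\end{itemize}
We also use van der Corput's lemma \cite[Chapter VIII]{St}. If $\Phi$ is
real and smooth on an interval, the integral of $e^{i\Phi}$ over that
interval is $O(1/c)$ when $\Phi'$ is monotone and $|\Phi'|\ge c$, and it is
$O(c^{-1/2})$ when $\Phi''\ge c$.

\section{Intrinsically localized systems of chirps}

\subsection{Bessel bounds for chirps}
For $\lambda\ge1$ we measure the content of $f\in L^2(\R)$ near the band
$[-\lambda,\lambda]$ by
\[
\|f\|_{(\lambda)}^2=\frac1{2\pi}\int_\R
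\frac{|\hat f(\xi)|^2}{1+\xi^2/\lambda^2}\,d\xi .
\]

\begin{lemma}\label{bessel}
Let $\lambda\ge1$, and let $p_1,\dots,p_n$ be real polynomials of degree at
most two such that
\[
p_s'(x)-p_r'(x)\ge\lambda(s-r)\qquad\text{for }|x|\le2,\ r<s .
\]
Then $\sum_r\|e^{-ip_r}g\|_{(\lambda)}^2\lesssim\|g\|^2$ for every
$g\in L^2(\R)$ supported in $[-1,1]$.
\end{lemma}

\begin{proof}
Fix a smooth function $0\le\zeta\le1$ that equals $1$ on $[-1,1]$ and is
supported in $[-\frac32,\frac32]$. For $M\in\{1,2,4,\dots\}$ let $\Pi_M$ be
the Fourier projection onto $[-M\lambda,M\lambda]$, and put
$B_rg=\Pi_M(\zeta e^{-ip_r}g)$. The entries of the operator-valued Gramian
of this system satisfy $\|B_rB_s^*\|\le1$ and, by Young's inequality,
\[
\|B_rB_s^*\|\le\int_{|\eta|\le2M\lambda}
\Big|\int\zeta(x)^2e^{i(p_s(x)-p_r(x)-\eta x)}dx\Big|\,d\eta .
\]
Let $s-r\ge4M$ and $|\eta|\le 2M\lambda$. The affine function
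$v=p_s'-p_r'-\eta$ is at least $\lambda(s-r)/2$ on $[-2,2]$. Since it is
positive there, $|v'|\le2v$ on the support of $\zeta$. Two integrations by
parts bound the inner integral by $C\lambda^{-2}(s-r)^{-2}$. Consequently
\[
\|B_rB_s^*\|\lesssim(1+|r-s|/M)^{-2}\qquad\text{for all }r,s,
\]
and Schur's test gives $\sum_r\|\Pi_M(e^{-ip_r}g)\|^2\lesssim M\|g\|^2$.
Finally, $\|f\|^2_{(\lambda)}\le4\sum_MM^{-2}\|\Pi_Mf\|^2$ for every $f$,
and $\sum_M M^{-1}=2$.
\end{proof}

\subsection{Position and size functions of a saddle function}

\begin{definition}
A \emph{saddle function} is a smooth function $\phi:\R^2\to\R$ with
$\phi_{mm}\ge0$ and $\phi_{tt}\le0$. Its \emph{mass} is the positive measure
\[
d\mu=\phi_{xy}\,dx\,dy=(\tfrac14\phi_{mm}-\phi_{tt})\,dm\,dt .
\]
\end{definition}

Let $\cP$ be the real span of $1,m,t,mt$. This space is invariant under
translations and dilations, and subtracting one of its elements from $\phi$
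changes neither $\phi_{mm}$ nor $\phi_{tt}$. Since $mt=\frac12(x^2-y^2)$,
each element of $\cP$ has the form $p(x)+q(y)$ with $p,q$ of degree at most
two.

For an integer $n\ge0$ let $\cQ_n$ be the family of squares
\[
Q=I\times J=c_Q+[-\ell,\ell]^2,\qquad \ell=2^{-n},\quad c_Q\in\ell\Z^2 .
\]

\begin{definition}
The \emph{size} of $\phi$ on $Q\in\cQ_n$ is
\[
\lambda_Q=\min_{P\in\cP}\ \max_{8Q}|\phi-P| .
\]
We fix a minimizer $P_Q(x,y)=p_Q(x)+q_Q(y)$, and call the affine functions
$p_Q'$ and $q_Q'$ the \emph{positions} of $\phi$ on $Q$.
\end{definition}

Starting from a point of $4Q$, one can change $m$ by $\pm4\ell$, or $t$ by
$\pm8\ell$, without leaving $8Q$. As $\psi=\phi-P_Q$ is convex in $m$ and
concave in $t$, it follows that
\begin{equation}\label{grad}
|\psi_t|\le\frac{\lambda_Q}{4\ell},\qquad
|\psi_m|,\ |\psi_x|,\ |\psi_y|\le\frac{\lambda_Q}{2\ell}
\qquad\text{on }4Q .
\end{equation}

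\begin{exmp}
Let $\phi=\min_\xi(b(\xi)+t\xi)$, where $b''(\xi)=(1+\xi^2)^{-\alpha}$ and
$0\le\alpha\le\frac12$. A square centered at a point with $t=-b'(\xi_0)$ has
size comparable to $1$ when $\ell$ is comparable to $(1+|\xi_0|)^{-\alpha}$.
On this square the frequency $\phi_x$ stays in an interval about $\xi_0$ of
length comparable to $(1+|\xi_0|)^\alpha$. These are the intervals of the
$\alpha$-coverings used in \cite{Fo}.
\end{exmp}

The next lemma shows that the size on a square is controlled by the mass of
a narrow rectangle through it, whether vertical or horizontal. It takes the
place of a doubling hypothesis on $\mu$.

\begin{lemma}\label{thin}
For every saddle function and every $Q=I\times J\in\cQ_n$,
\[
\lambda_Q\lesssim\mu(I\times20J)\qquad\text{and}\qquad
\lambda_Q\lesssim\mu(20I\times J).
\]
\end{lemma}

\begin{proof}
The exchange of $x$ and $y$ preserves $\cP$ and the class of saddle
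functions, so it suffices to prove the first inequality. We may assume that
$Q=[-1,1]^2$. Put $\delta=\mu([-1,1]\times[-20,20])$.

\smallskip
\noindent Step 1. (Local approximation)
Let $|y_0|\le19$, and let $(m',t')$ be the coordinates $(m,t)$ centered at
the point $(x,y)=(0,y_0)$. The integral of $|\phi_{mm}|+|\phi_{tt}|$ over
$\{|m'|,|t'|\le\frac12\}$ is at most $4\delta$. By Fubini's theorem there
are $m_\pm,t_\pm\in\pm[\frac14,\frac12]$ such that its integral along each
side of
\[
R=\{m_-\le m'\le m_+,\ t_-\le t'\le t_+\}
\]
is $O(\delta)$. Let $P\in\cP$ interpolate $\phi$ at the four vertices of
$R$. Since $P$ is affine on each side, $\phi-P=O(\delta)$ on $\partial R$.
Convexity in $m$ extends the upper bound to $R$, and concavity in $t$
extends the lower bound. In particular, $\phi-P=O(\delta)$ on the square
$\{|x|\le\frac18,\ |y-y_0|\le\frac18\}$.

\smallskip
\noindent Step 2. (Chaining)
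Apply Step 1 for all $y_0\in\frac18\Z\cap[-19,19]$. Consecutive squares
overlap in a rectangle of fixed dimensions. Since $\cP$ is
finite-dimensional, the corresponding polynomials differ by $O(\delta)$ on
$[-20,20]^2$. Hence a single $P\in\cP$ satisfies $\phi-P=O(\delta)$ on the
strip $\Sigma=[-\frac18,\frac18]\times[-19,19]$.

\smallskip
\noindent Step 3. (Extrapolation)
Let $z\in[-8,8]^2$. Each of the two lines through $z$ with slope $\pm1$
crosses the full width of $\Sigma$. On the line of slope $1$ the function
$\phi-P$ is convex, and it is $O(\delta)$ on a segment of fixed length at
bounded distance from $z$. Therefore $(\phi-P)(z)\ge-C\delta$. On the line
of slope $-1$ it is concave, and the same argument gives
$(\phi-P)(z)\le C\delta$.
\end{proof}

\begin{lemma}\label{rows}
Let $\lambda\ge1$ and $I=[j-1,j+1]$ with $j\in\Z$. Let $\mathcal F$ be a
finite family of squares $Q=I\times J\in\cQ_0$ with
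$\lambda\le\lambda_Q<2\lambda$. Then
\[
\sum_{Q\in\mathcal F}\|e^{-ip_Q}\one_Ig\|_{(\lambda)}^2
\lesssim\|\one_Ig\|^2,\qquad g\in L^2(\R).
\]
If the squares have a common second factor $J$ instead, then likewise
$\sum_{Q}\|e^{iq_Q}\one_Jf\|^2_{(\lambda)}\lesssim\|\one_Jf\|^2$.
\end{lemma}

\begin{proof}
Number the squares so that their centers $(j,l_r)$ satisfy
$l_1<l_2<\cdots$, and write $p_r$ for the corresponding polynomials. For
$r<s$ put
\[
v=p_s'-p_r',\qquad
\Delta(x)=\phi_x(x,l_s)-\phi_x(x,l_r)=\int_{l_r}^{l_s}\phi_{xy}(x,y)\,dy\ge0 .
\]
By \eqref{grad}, $|v-\Delta|\le2\lambda$ on $4I$. The rectangles
$I\times[l_i-20,l_i+20]$ with $r+20\le i\le s-20$ lie in
$I\times[l_r,l_s]$, and they overlap at most $41$ times. By Lemma
\ref{thin} there is an absolute constant $c>0$ such that
\[
v(j)+2\lambda\ge\frac12\int_I\Delta
=\frac12\,\mu(I\times[l_r,l_s])\ge c\lambda(s-r-39).
\]
The affine function $v+2\lambda$ is nonnegative on $4I$, so on $2I$ it is
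at least half its value at $j$. Hence there is an absolute integer $\nu$
such that $v\ge\lambda(s-r)/\nu$ on $2I$ whenever $s-r\ge\nu$. Now apply
Lemma \ref{bessel}, after a translation, to each residue class of indices
modulo $\nu$. The second assertion follows by exchanging $x$ and $y$ and
taking complex conjugates.
\end{proof}

\subsection{Sums of localized blocks}
For a function $h$ on $\R^2$ put
\[
\|h\|_*=\int_\R\sup_t|h(m,t)|\,dm .
\]
By Schur's test, the operator with kernel $h$ has norm at most $2\|h\|_*$.

\begin{definition}
Let $\lambda\ge1$ and $Q\in\cQ_n$. A smooth function $h$ supported in $Q$ is
a \emph{$\lambda$-block on $Q$} if $\tilde h(z)=\ell\,h(c_Q+\ell z)$
satisfies
\[
\|\tilde h\|_*\le1,\qquad
\|\tilde h_{mm}\|_*+\|\tilde h_{tt}\|_*\le\lambda^2 .
\]
\end{definition}

\begin{prop}\label{sum}
Let $\phi$ be a saddle function and $\Lambda\ge2$. Let
$\mathcal F\subset\cQ_n$ be a finite family of squares with
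$1\le\lambda_Q\le\Lambda$, and let $h_Q$ be a $\lambda_Q$-block on $Q$ for
each $Q\in\mathcal F$. Then the operator with kernel
$\sum_{Q\in\mathcal F}e^{iP_Q}h_Q$ has norm $\lesssim\log\Lambda$.
\end{prop}

\begin{proof}
Replacing a kernel $k(z)$ by $\ell k(\ell z)$ preserves the operator norm,
and $\phi(\ell z)$ is a saddle function. We may therefore take $n=0$.

Let $h$ be a $\lambda$-block. Taylor's formula with step $1/\lambda$ gives
\[
\|h_m\|_*\le2\lambda\|h\|_*+\lambda^{-1}\|h_{mm}\|_*\le3\lambda .
\]
Given $f,g\in L^2(\R)$, write $f=f_1-\lambda^{-1}f_1'$ and
$g=g_1-\lambda^{-1}g_1'$ with $f_1,g_1\in H^1(\R)$. Then
$\|f_1\|=\|f\|_{(\lambda)}$ and $\|g_1\|=\|g\|_{(\lambda)}$. Integration by
parts yields
\begin{align*}
\Big|\iint h\,f(y)\overline{g(x)}\,dx\,dy\Big|
&=\Big|\iint\Big(h+\frac{h_m}{\lambda}
+\frac{h_{mm}-4h_{tt}}{4\lambda^2}\Big)f_1(y)\overline{g_1(x)}\,dx\,dy\Big|\\
&\lesssim\|f\|_{(\lambda)}\|g\|_{(\lambda)} .
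\end{align*}
Split $\mathcal F$ into $O(\log\Lambda)$ classes on which
$\lambda\le\lambda_Q<2\lambda$. Since
$\|\cdot\|_{(\lambda_Q)}\le2\|\cdot\|_{(\lambda)}$, one class contributes at
most
\[
C\sum_{Q=I\times J}\|e^{iq_Q}\one_Jf\|_{(\lambda)}\,
\|e^{-ip_Q}\one_Ig\|_{(\lambda)}
\]
to the sesquilinear form of the operator. By the Cauchy--Schwarz inequality
and Lemma \ref{rows}, this is
\[
\lesssim\Big(\sum_J\|\one_Jf\|^2\Big)^{1/2}
\Big(\sum_I\|\one_Ig\|^2\Big)^{1/2}\lesssim\|f\|\,\|g\| .\qedhere
\]
\end{proof}

\section{Weyl operators and convexity}

\subsection{The oscillatory kernel of a convex function}
Throughout this subsection $b(m,\xi)$ is a smooth convex function on $\R^2$
such that, for some $N\ge2$,
\begin{equation}\label{hyp}
b_{\xi\xi}\ge1/N,\qquad b_{mm}\le N .
\end{equation}
We put
\[
\Phi(m,t,\xi)=b(m,\xi)+t\xi,\qquad \sigma=\Phi_\xi=b_\xi+t,\qquad
k(m,t)=\int_\R e^{i\Phi}\,d\xi .
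\]
The function $\sigma$ increases from $-\infty$ to $\infty$ with $\xi$, so
$k$ exists as an improper integral. Let
\[
\phi(m,t)=\min_\xi\Phi(m,t,\xi).
\]
By the implicit function theorem $\phi$ is smooth, the minimum is attained
at $\xi=\phi_t$, and at that point
\[
\phi_{mm}=b_{mm}-\frac{b_{m\xi}^2}{b_{\xi\xi}}\in[0,N],\qquad
\phi_{tt}=-\frac1{b_{\xi\xi}}\in[-N,0).
\]
Thus $\phi$ is a saddle function, and Lemma \ref{thin} gives
\begin{equation}\label{top}
\lambda_Q\lesssim4^{-n}N,\qquad Q\in\cQ_n .
\end{equation}

Fix a smooth nonincreasing function $\chi$ that equals $1$ on
$(-\infty,2]$ and $0$ on $[3,\infty)$. For each square $Q$ define
\[
k_Q=\int_\R e^{i\Phi}\,\chi\Big(\frac{\Phi-P_Q}{\lambda_Q}\Big)d\xi
\quad\text{if }\lambda_Q\ge1,\qquad
k_Q=0\quad\text{if }\lambda_Q<1 .
\]
We need two technical lemmas. Their constants do not depend on $N$.

\begin{lemma}\label{rest}
At every point of $Q\in\cQ_n$ the following hold.
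\begin{itemize}
\item[(a)] The interval $\{\xi:|\sigma|\le\ell\}$ has length at most
$\lambda_Q/(2\ell)$, and on it $\Phi-P_Q\le\frac54\lambda_Q$.
\item[(b)] $|k-k_Q|\lesssim1/\ell$.
\end{itemize}
\end{lemma}

\begin{proof}
Any $\xi$ minimizes $\Phi(m,s,\cdot)$ for $s=t-\sigma$. So the interval in
(a) has endpoints $\phi_t(m,t\pm\ell)$. Since $\partial_tP_Q$ does not
depend on $t$, the bound on its length follows from \eqref{grad}. Moreover
$\Phi(m,t,\xi)=\phi(m,s)+\sigma\phi_t(m,s)$. With $\psi=\phi-P_Q$ and
$|\sigma|\le\ell$ we obtain
\[
\Phi(m,t,\xi)-P_Q(m,t)=\psi(m,s)+\sigma\psi_t(m,s)\le\tfrac54\lambda_Q .
\]

For (b), write $k-k_Q$ as the integral of $e^{i\Phi}$ against an amplitude
with values in $[0,1]$. On each half-line $\{\pm\sigma\ge\ell\}$ this
amplitude is monotone, because $\Phi$ is. By van der Corput's lemma and the
second mean value theorem, the half-lines contribute $O(1/\ell)$. On the
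remaining interval the amplitude vanishes if $\lambda_Q\ge1$, by (a). If
$\lambda_Q<1$, that interval is shorter than $1/\ell$.
\end{proof}

Fix $\theta\in C_c^\infty(-1,1)$ with $\theta\ge0$ and
$\sum_{j\in\Z}\theta(\cdot-j)=1$. For $Q\in\cQ_n$ with center
$2^{-n}(j,l)$ put $\theta_Q(x,y)=\theta(2^nx-j)\theta(2^ny-l)$. For each $n$
these functions form a partition of unity.

\begin{lemma}\label{block}
Let $Q\in\cQ_n$ and $Q'\in\cQ_{n+1}$ intersect, and put
\[
h=e^{-iP_Q}\,\theta_Q\theta_{Q'}\,(k_Q-k_{Q'}).
\]
If $\lambda_Q<1$, then $h=0$. Otherwise $h/C$ is a $\lambda_Q$-block on $Q$,
where $C$ is an absolute constant.
\end{lemma}

\begin{proof}
Write $\lambda=\lambda_Q$ and $\lambda'=\lambda_{Q'}$. Since
$8Q'\subset8Q$, we have $\lambda'\le\lambda$, which proves the first
assertion. Assume from now on that $\lambda\ge1$.

\smallskip
\noindent Step 1. (Normalization)
Replacing $b$ by $b(\ell m,\xi/\ell)$ replaces $\phi(z)$ by $\phi(\ell z)$
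and $h(z)$ by $\ell h(\ell z)$. A translation in $(m,t)$ amounts to
translating $b$ in $m$ and adding a multiple of $\xi$. Finally, for
$P=c_0+c_1m+c_2t+c_3mt$ we have
\[
\Phi(m,t,\xi+c_2+c_3m)-P(m,t)
=\big[b(m,\xi+c_2+c_3m)-c_0-c_1m\big]+t\xi ,
\]
and the function in brackets is convex. We may therefore assume that
$Q=\{|x|,|y|\le1\}$ and $P_Q=0$. Then $|\phi|\le\lambda$ on $8Q$. The
polynomial $P'=P_{Q'}$ is bounded by $2\lambda$ on $8Q'$, so its
coefficients are $O(\lambda)$.

Lemma \ref{rest}(b) gives $|h|\lesssim1$, and hence $\|h\|_*\lesssim1$. It
remains to prove that $\|\partial^2h\|_*\lesssim\lambda^2$, where $\partial$
stands for either $\partial_m$ or $\partial_t$.

We have $h=\int G(m,t,\Phi)\,d\xi$ with
\[
G(m,t,u)=\theta_Q\theta_{Q'}\,e^{iu}
\Big[\chi\Big(\frac u\lambda\Big)-\chi\Big(\frac{u-P'}{\lambda'}\Big)\Big].
\]
Let $E=E(m,t)$ be the interval $[P'+2\lambda',P'+3\lambda']$. If
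$\lambda'<1$, the second term in the bracket and all terms containing
$\one_E$ below are omitted. Derivatives of $G$ are taken with $m,t,u$ as
independent variables. Since $\partial^2P'=0$,
\begin{equation}\label{G}
|G_u|+|G_{uu}|\lesssim1,\qquad
|\partial G_u|\lesssim1+\frac\lambda{\lambda'}\one_E(u),\qquad
|\partial^2G|\lesssim1+\Big(\frac\lambda{\lambda'}\Big)^2\one_E(u).
\end{equation}

On the support of the integrand we have $|m|\le1$, $|t|\le2$ and
$-\lambda\le\Phi\le5\lambda$. From
$\Phi\pm\xi\ge\phi(m,t\pm1)\ge-\lambda$ we get
\begin{equation}\label{box}
|\xi|\le6\lambda,\qquad |b|\le17\lambda .
\end{equation}
The points $\xi_\pm=\phi_t(m\pm1,t)$ satisfy $|\xi_\pm|\le\lambda$ by
\eqref{grad}. By convexity of $\Phi$ in $(m,\xi)$,
\[
\lambda\ge\Phi(m\pm1,t,\xi_\pm)\ge\Phi(m,t,\xi)\pm b_m+\sigma(\xi_\pm-\xi).
\]
As $\Phi_m=b_m$ and $\Phi_t=\xi$, we conclude that on this support
\begin{equation}\label{slope}
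|\partial\Phi|\lesssim\lambda(1+|\sigma|).
\end{equation}

\smallskip
\noindent Step 2. (Integration by parts)
Fix a smooth real function $\gamma=\gamma(\sigma)$ that equals $1/\sigma$
for $|\sigma|\ge\frac12$. Differentiation under the integral sign gives
\[
\partial^2h=\int\big[\partial^2G+2\,\partial G_u\,\partial\Phi
+G_{uu}(\partial\Phi)^2+G_u\,\partial^2\Phi\big]\,d\xi .
\]
In the third term we insert $1=(1-\sigma\gamma)+\sigma\gamma$, use
$\sigma G_{uu}=\partial_\xi[G_u(m,t,\Phi)]$, and integrate by parts. The
integrand has compact support in $\xi$, so
$\partial^2h=\int(Y+G_uZ)\,d\xi$, where
\begin{align*}
Y&=\partial^2G+2\,\partial G_u\,\partial\Phi
+(1-\sigma\gamma)\,G_{uu}(\partial\Phi)^2,\\
Z&=\partial^2\Phi-2\gamma\,\partial\Phi\,\partial\sigma
-\gamma'\,(\partial\Phi)^2\,b_{\xi\xi}.
\end{align*}

\smallskip
\noindent Step 3. (The term $Y$)
Consider first the interval $\{|\sigma|\le\frac12\}$. If $\lambda'\ge1$,
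then by Lemma \ref{rest}(a) the arguments of both cutoffs in $G$ are less
than $2$ there, and $Y=0$. If $\lambda'<1$, the same lemma shows that the
interval has length at most $1$, and $|Y|\lesssim\lambda^2$ on it by
\eqref{G} and \eqref{slope}.

On $\{|\sigma|\ge\frac12\}$ the last term of $Y$ vanishes, and
\[
|Y|\lesssim\Big(\lambda+\frac{\lambda^2}{\lambda'}\one_E(\Phi)\Big)|\sigma| .
\]
On each of the two half-lines we substitute $u=\Phi$, so that
$|du|=|\sigma|\,d\xi$. Only $-\lambda\le u\le5\lambda$ contributes, and
$|E|=\lambda'$. Altogether $\int|Y|\,d\xi\lesssim\lambda^2$, uniformly in
$(m,t)$.

\smallskip
\noindent Step 4. (The term $Z$)
Put $\xi=\lambda\eta$ and $B(m,\eta)=b(m,\lambda\eta)/\lambda$. By
\eqref{box}, only points of
\[
\Omega=\{(m,\eta):|m|\le1,\ |\eta|\le6,\ |B|\le17\}
\]
contribute. Let $\kappa_1,\kappa_2\ge0$ be the principal curvatures of the
graph of $B$, and let $H=(\kappa_1+\kappa_2)\sqrt{1+|\nabla B|^2}$. The
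formula for the second fundamental form of a graph gives
\begin{equation}\label{hess}
0\le B''(\tau,\tau)\le H\,\big(|\tau|^2+(\tau\cdot\nabla B)^2\big),
\qquad\tau\in\R^2 .
\end{equation}
The outer normal segments of length $1$ issuing from the graph over
$\Omega$ are disjoint, because the epigraph is convex, and they lie in a
fixed ball. They fill the volume
$\int\!\int_0^1(1+r\kappa_1)(1+r\kappa_2)\,dr\,dS$, where $dS$ is surface
measure. Therefore
\begin{equation}\label{mean}
\int_\Omega(1+H)\,dm\,d\eta\lesssim1 .
\end{equation}

We claim that $|Z|\lesssim\lambda(1+H)$ on the support of the integrand.
There $B_\eta=\sigma-t$, and $|B_m|\lesssim1+|\sigma|$ by \eqref{slope}. For
$\partial=\partial_t$,
\[
Z/\lambda=-2\gamma\eta-\gamma'\eta^2B_{\eta\eta}.
\]
The claim follows because $|\gamma'|\lesssim(1+\sigma^2)^{-1}$, while
$B_{\eta\eta}\lesssim H(1+\sigma^2)$ by \eqref{hess}. For
$\partial=\partial_m$,
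\[
Z/\lambda=B_{mm}-2\gamma B_mB_{m\eta}-\gamma'B_m^2B_{\eta\eta}.
\]
If $|\sigma|\le\frac12$, then $|\nabla B|\lesssim1$, and all entries of
$B''$ are $O(H)$ by \eqref{hess}. If $|\sigma|\ge\frac12$, then
$Z/\lambda=B''(\tau,\tau)$ with $\tau=(1,-B_m/\sigma)$. Both $|\tau|$ and
$\tau\cdot\nabla B=tB_m/\sigma$ are bounded, so \eqref{hess} proves the
claim in this case too.

Since $d\xi=\lambda\,d\eta$ and $|G_u|\lesssim1$, Steps 3 and 4 give
\[
|\partial^2h(m,t)|\lesssim\lambda^2\one_{[-1,1]}(m)
+\lambda^2\int\one_\Omega(m,\eta)\,(1+H)\,d\eta .
\]
The right-hand side does not depend on $t$. By \eqref{mean}, its integral
in $m$ is $O(\lambda^2)$.
\end{proof}

\begin{prop}\label{local}
Assume \eqref{hyp}. If $f,g\in L^2(\R)$ are each supported in an interval of
length $1$, then
\[
\Big|\iint k\,f(y)\overline{g(x)}\,dx\,dy\Big|
\lesssim(\log N)^2\,\|f\|\,\|g\| .
\]
\end{prop}

\begin{proof}
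Put $k^{(n)}=\sum_{Q\in\cQ_n}\theta_Qk_Q$. By \eqref{top} there is
$n_0\lesssim\log N$ such that $k^{(n_0)}=0$. Hence
\[
k=(k-k^{(0)})+\sum_{0\le n<n_0}\ \sum_{Q\in\cQ_n}\ \sum_{Q'\in\cQ_{n+1}}
\theta_Q\theta_{Q'}(k_Q-k_{Q'}).
\]
By Lemma \ref{rest}(b), $|k-k^{(0)}|\lesssim1$, so the first term
contributes $O(\|f\|\|g\|)$. Only finitely many squares meet the support of
$f(y)\overline{g(x)}$, and each $Q$ meets a bounded number of squares $Q'$.
By Lemma \ref{block}, \eqref{top} and Proposition \ref{sum}, each value of
$n$ contributes $O(\log N\,\|f\|\|g\|)$.
\end{proof}

\subsection{Convex phases in $\R^2$ and convex sets in $\R^4$}
Because $N$ enters only through its logarithm, the regularity assumptions
can be removed by a rough approximation.

\begin{tm}\label{phase}
Let $U\subset\R^2$ be a convex set of finite area, and let $b:U\to\R$ be
convex or concave, with $|b|\le S$. Then
\[
\|(\one_Ue^{ib})^w\|\lesssim\log^2(2+|U|+S).
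\]
\end{tm}

\begin{proof}
Passing to the adjoint, we may assume that $b$ is convex. We may also assume
that $|U|>0$, so that $U$ is bounded, and that $U$ is open. John's theorem
\cite{Jo} implies that a convex body in $\R^n$ lies in an ellipsoid of at
most $n^n$ times its volume. By (W2) we may thus suppose that
$U\subset[-1,1]\times[-L,L]$ with $1\le L\lesssim1+|U|$. Put $A=2+L+2S$.

The function
\[
\beta(z)=\inf_{z'\in U}\big(b(z')+A^3|z-z'|\big)
\]
is convex and $A^3$-Lipschitz on $\R^2$. It equals $b$ at the points of $U$
whose distance from $\partial U$ exceeds $A^{-2}$, because the subgradients
of $b$ there have length at most $2SA^2\le A^3$. For $0\le s\le1$ put
\[
\beta_s=\beta+sA^4\operatorname{dist}(\cdot,U).
\]
This function is convex and $2A^4$-Lipschitz. Since
$|\int_0^1e^{isr}ds|\le2/r$ for $r>0$, we have
\[
\Big|\int_0^1e^{i\beta_s}ds-\one_Ue^{ib}\Big|\le2A^{-2}
\]
outside the $A^{-2}$-neighborhood of $\partial U$. That neighborhood has
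area $O(LA^{-2})$.

Convolve $\beta_s$ with a standard nonnegative mollifier at scale $A^{-5}$,
add $A^{-3}\xi^2$, and call the result $b_s$. Then $b_s$ is smooth and
convex, and it satisfies \eqref{hyp} with $N=CA^9$. On
$[-2,2]\times[-2L,2L]$ we have $|b_s-\beta_s|\lesssim1/A$. Fix
$\omega\in C_c^\infty(-2,2)$ with $0\le\omega\le1$ and $\omega=1$ on
$[-1,1]$, and put
\[
a_s(m,\xi)=\omega(m)\,\omega(\xi/L)\,e^{ib_s(m,\xi)} .
\]
The preceding estimates give
$\|\int_0^1a_s\,ds-\one_Ue^{ib}\|_{L^1}\lesssim1$. By (W1) it suffices to
show that $\|a_s^w\|\lesssim\log^2A$.

By Fourier inversion,
$\omega(m)\omega(\xi/L)=\int e^{i(r_1m+r_2\xi)}d\nu(r)$ for a measure $\nu$
whose total variation does not depend on $L$. Let $k_r$ be the oscillatory
kernel of the convex function $b_s+r_1m+r_2\xi$, which also satisfies
\eqref{hyp}. Then $a_s^w$ has kernel $(2\pi)^{-1}\int k_r\,d\nu(r)$. The
interchange of integrals is justified by dominated convergence, since the
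truncated integrals defining $k_r$ are $O(N^{1/2})$ by van der Corput's
lemma. Proposition \ref{local} now gives
\[
\|\one_{[j,j+1]}\,a_s^w\,\one_{[l,l+1]}\|\lesssim\log^2A,\qquad j,l\in\Z .
\]
The kernel of $a_s^w$ vanishes for $|x+y|\ge4$. Hence each row and each
column of this block matrix has a bounded number of nonzero entries, and
Schur's test completes the proof.
\end{proof}

We can now prove the main result.

\begin{tm}\label{main}
Let $K\subset\R^4$ be a convex set of finite volume. For all
$f,g\in L^2(\R^2)$,
\[
\Big|\int_KW(f,g)\Big|\lesssim\log^3(2+|K|)\,\|f\|\,\|g\| .
\]
In particular, \eqref{eps} holds for $d=2$ and every $0<\varepsilon\le1$.
\end{tm}

\begin{proof}
We have to estimate $\|\one_K^w\|$, and we may assume that $K$ is compact
with $|K|>0$. By John's theorem $K$ lies in an ellipsoid of volume $O(|K|)$.
By Williamson's theorem \cite{Wi}, an affine symplectic map takes this
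ellipsoid to
\[
\Big\{\frac{m_1^2+\xi_1^2}{a_1}+\frac{m_2^2+\xi_2^2}{a_2}\le1\Big\},
\qquad 0<a_1\le a_2,\quad a_1a_2\lesssim|K| .
\]
After a symplectic dilation in each coordinate plane, (W2) allows us to
assume that $|m_j|\le1$ and $|\xi_j|\le a_j$ on $K$, for $j=1,2$.

Write $(m,\xi)=(m_1,\xi_1)$ and $z=(m_2,\xi_2)$, and identify $L^2(\R^2)$
with $L^2(\R;L^2(\R))$. By Fubini's theorem, applied to Schwartz functions,
$\one_K^w$ has the operator-valued kernel
\[
\mathcal K(m,t)=\frac1{2\pi}
\Big(\int_\R e^{it\xi}\,\one_K(m,\xi,\cdot)\,d\xi\Big)^w ,
\]
where the quantization is in the variable $z$. For fixed $(m,\xi)$ the
section of $K$ is a convex set of area at most $4a_2$. Theorem \ref{phase}
with $b=0$ gives
\begin{equation}\label{near}
\|\mathcal K(m,t)\|\lesssim a_1\log^2(2+a_2).
\end{equation}

For fixed $m$ the section of $K$ has the form
\[
\{(\xi,z):z\in U,\ \beta_-(z)\le\xi\le\beta_+(z)\}.
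\]
Here $U$ is convex, $|U|\le4a_2$, the function $\beta_-$ is convex,
$\beta_+$ is concave, and $|\beta_\pm|\le a_1$. For $t\ne0$ we obtain
\[
\mathcal K(m,t)=\frac{(\one_Ue^{it\beta_+})^w-(\one_Ue^{it\beta_-})^w}{2\pi it},
\]
and Theorem \ref{phase} gives
\begin{equation}\label{far}
\|\mathcal K(m,t)\|\lesssim|t|^{-1}\log^2(2+a_2+a_1|t|).
\end{equation}

We apply Schur's test to $\|\mathcal K\|$. The kernel vanishes for $|m|>1$.
So if $x$ or $y$ is fixed, the variable $t$ runs over an interval of length
$4$.

If $a_1\le1$, then \eqref{near} yields
\[
\|\one_K^w\|\lesssim a_1\log^2\Big(\frac{2+C|K|}{a_1}\Big)
\lesssim\log^2(2+|K|).
\]
If $a_1>1$, then $a_1\le a_2\lesssim|K|$. We use \eqref{near} for
$|t|\le1/a_1$ and \eqref{far} otherwise. For $|t|\ge1$ the right-hand side
of \eqref{far} is $O(\log^2(2+a_2))$. Hence
\[
\|\one_K^w\|\lesssim\log^2(2+a_2)\Big(1+\int_{1/a_1}^1\frac{dt}t\Big)
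\lesssim\log^3(2+|K|).
\]
This proves the first assertion. It implies \eqref{eps} for $|K|\ge1$, and
for $|K|\le1$ the inequality \eqref{eps} follows from (W1).
\end{proof}

\begin{rems}
1. The three logarithms come from the classes of sizes in Proposition
\ref{sum}, the generations in Proposition \ref{local}, and the integral of
$1/|t|$ in the last proof. We do not know whether any of them is necessary.
A proof of \eqref{weak} for $d=2$ along these lines would need orthogonality
between different scales, which we have not established.

2. The cutoffs defining $k_Q$ act on the \emph{value} of the phase. For this
reason the second derivatives of $b$ enter Lemma \ref{block} only through
the curvature of its graph, whose integral \eqref{mean} is bounded even
where $b$ is very steep.

3. We make no claim for $d\ge3$. The same reduction would lead to convex
phases on $\R^{2d-2}$, whereas Lemmas \ref{rows} and \ref{rest} rely on the
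variables $x$, $y$ and $\xi$ being one-dimensional.
\end{rems}

\subsection{Log-concave symbols and unbounded convex sets}
Theorem \ref{main} passes from sets to symbols by superposition. It also
gives a bound that is uniform over all convex sets, with the logarithm
charged to the signal.

\begin{cor}
\begin{itemize}
\item[(a)] Let $a:\R^4\to[0,1]$ be integrable and have convex superlevel
sets, as is the case when $a$ is log-concave. Then
$\|a^w\|\lesssim\log^3(2+\|a\|_{L^1})$.
\item[(b)] Let $N\ge2$, and let $f,g$ belong to the span of the Hermite
functions on $\R^2$ of degree at most $N$. Then for every convex set
$K\subset\R^4$, bounded or not,
\[
\Big|\int_KW(f,g)\Big|\lesssim(\log N)^3\,\|f\|\,\|g\| .
\]
\end{itemize}
\end{cor}

\begin{proof}
For (a), write $a=\int_0^1\one_{\{a>s\}}\,ds$ and use
$|\{a>s\}|\le\|a\|_{L^1}/s$.

For (b), let $z_j$ be a coordinate on $\R^4$, and let $Z_j=z_j^w$ be the
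corresponding position or momentum operator. Then
\[
2z_jW(f,g)=W(Z_jf,g)+W(f,Z_jg).
\]
The operator $Z_j$ raises the Hermite degree by at most one, and
$\|Z_jf\|\lesssim N^{1/2}\|f\|$. Three applications of this identity,
together with Moyal's formula $\|W(f,g)\|=(2\pi)^{-1}\|f\|\|g\|$, give
$\||z|^3W(f,g)\|\lesssim N^{3/2}\|f\|\|g\|$. By the Cauchy--Schwarz
inequality,
\[
\int_{|z|>R}|W(f,g)|\lesssim R^{-1}N^{3/2}\|f\|\,\|g\| .
\]
Take $R=N^{3/2}$ and apply Theorem \ref{main} to $K\cap\{|z|\le R\}$.
\end{proof}

\end{document}
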